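\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amscd,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\DS}{\operatorname{DS}}
\newcommand{\EDS}{\operatorname{EDS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{\mathbin{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Auckly's inequality for large periods]
{Auckly's Inequality for Surgery Descriptions of Large Period}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

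\begin{abstract}
Auckly asked whether a surgery link for a connected sum $Y$ of $n$ nontrivial homology spheres must have at least $n$ components. We show that it must if the link has a large prime period. More precisely, there is an absolute constant $c>0$ such that the equivariant Dehn surgery number satisfies
\[
   \EDS(Y,\phi)\geq\min\{n,\,cp\}
\]
for every orientation-preserving diffeomorphism $\phi$ of prime order $p$. Nothing is assumed about the summands, and the bound is sharp when $n\leq cp$. We also prove that the surgery number defined by coefficients whose denominators are divisible by $N$ is additive under connected sum, as long as it does not exceed $cN$. Both results come from a normal form for shortest sequences of such surgeries.
\end{abstract}

\maketitle

\section{Introduction}

Every closed oriented $3$-manifold $Y$ arises from integral surgery on a link in $S^3$~\cite{Lickorish,Wallace}, and the Dehn surgery number $\DS(Y)$ records how few components such a link can have. Lower bounds are scarce when $Y$ is a homology sphere. Gordon and Luecke showed that reducible homology spheres have $\DS\geq2$~\cite{GL}, Auckly found irreducible examples~\cite{Auckly}, and Chen--Lodha obtained examples from the weight of the fundamental group~\cite{CL}. Only recently did Daemi, Liu, and Miller Eismeier prove that $\DS$ is unbounded on homology spheres~\cite{DLM}.

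By a theorem of Sakuma~\cite{Sakuma}, an orientation-preserving diffeomorphism $\phi$ of finite order is always induced by a rotation preserving some surgery link. The fewest components needed for this is the equivariant surgery number $\EDS(Y,\phi)$. Guo and Yan~\cite{GY} estimated it on connected sums of lens spaces, using the action of an involution on first homology, and so answered Problems~1.15(b) and~1.15(c) of the K3 list~\cite{K3}.

For connected sums of homology spheres there is no first homology to use. The basic question, due to Auckly, is Problem~3.102(A) in Kirby's list~\cite{Kirby}:
\begin{enumerate}
\item[(A)] If $Y$ is a connected sum of $n$ nontrivial homology spheres, is
\[
   \DS(Y)\geq n\,?
\]
\end{enumerate}
The case $n=2$ is the theorem of Gordon and Luecke. For larger $n$, the inequality is proved in~\cite{DLM} for sums of coherently oriented Brieskorn spheres $\Sigma(a,b,abk-1)$. That proof uses a homology cobordism invariant, so it gives no information when $Y$ bounds a homology ball. Our main theorem allows arbitrary summands and restricts the link instead.

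\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $Y$ be a connected sum of $n$ nontrivial homology spheres, and let $\phi$ be an orientation-preserving diffeomorphism of $Y$ of prime order $p$. Then
\[
   \EDS(Y,\phi)\geq\min\{n,\,cp\}.
\]
In particular, Auckly's inequality holds for all surgery descriptions of prime period $p\geq n/c$. For such $n$ and $p$ there are pairs $(Y,\phi)$ with $\EDS(Y,\phi)=n$.
\end{theorem}

The theorem applies, for example, to the $p$-fold branched cover of a sum of $n$ nontrivial knots with trivial Alexander polynomial. If the knots come in mirror pairs, this cover bounds a homology ball. Reducible surgeries on symmetric \emph{knots} were classified in~\cite{LZ,HS}. The difficulty for links is that the manifolds obtained by surgering only some of the components are arbitrary.

In the quotient by $\phi$, surgery on an invariant component typically has denominator $p$. This leads to a second invariant. For $N\geq2$, let $\DS_N(Y)$ be the least number of components in a rational surgery description of $Y$ with all denominators divisible by $N$, or $\infty$ if there is none. Such surgeries were studied by Lackenby~\cite{Lackenby} and Gilmer~\cite{Gilmer}, and Burnside groups give obstructions to their existence~\cite{DP,Gilmer}. Our second theorem concerns their number. It uses the same constant $c$.

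\begin{theorem}\label{thm:additive}
Let $Y_1$ and $Y_2$ be closed oriented $3$-manifolds. If $\DS_N(Y_1\cs Y_2)\leq cN$, then
\[
   \DS_N(Y_1\cs Y_2)=\DS_N(Y_1)+\DS_N(Y_2).
\]
Consequently, a manifold with $n$ prime summands has $\DS_N\geq\min\{n,cN\}$.
\end{theorem}

A \emph{twist of order $k$} on a knot adds $k$ full twists, of either sign, to two adjacent strands.

\begin{corollary}\label{cor:knots}
At least $\min\{n,2ck\}$ twists of order $k$ are needed to unknot a connected sum of $n$ nontrivial knots.
\end{corollary}

For ordinary crossing changes, the corresponding bound is known for $n=2$ by Scharlemann~\cite{Scharlemann}, while the unknotting number is not additive~\cite{BH}. We do not settle Question~(A) for links without symmetry, and Theorem~\ref{thm:main} says nothing new about involutions.

The proof is a peak reduction, in the spirit of Whitehead's algorithm for free groups~\cite{Whitehead}. A surgery with large denominator is performed along a geometrically distinguished curve in at least one of the two manifolds that it relates. Two distinguished curves can be made disjoint, so the two surgeries at a local maximum of complexity can be interchanged. The uniform Dehn filling estimates of Hodgson--Kerckhoff~\cite{HK} and Futer--Purcell--Schleimer~\cite{FPS} control the effect of this interchange.

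Section~2 collects definitions and the volume estimates. Section~3 introduces the complexity, Section~4 classifies single surgeries, and Section~5 proves the normal form. Theorem~\ref{thm:main} is proved in Section~6, and Theorem~\ref{thm:additive} in Section~7.

\section{Preliminaries}

All $3$-manifolds are compact, connected, and oriented, with boundary a possibly empty union of tori. Homeomorphisms between them preserve orientation. A homology sphere is \emph{nontrivial} if it is not $S^3$. We write $X(\alpha)$ for the Dehn filling of $X$ along the slope $\alpha$, and $\Delta(\alpha,\beta)$ for the distance between two slopes. A manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. We use geometrization and uniqueness of prime decompositions freely.

\begin{definition}[\cite{Sakuma,GY}]
Let $\phi\colon Y\to Y$ have order $p$. A \emph{periodic surgery description} of $(Y,\phi)$ is an integrally framed link with surgery $Y$, invariant under a rotation of $S^3$ of order $p$, subject to two conditions. Each component either misses the axis or equals it, and the rotation, extended linearly over the surgery solid tori, is conjugate to $\phi$. The least number of components of such a link is $\EDS(Y,\phi)$.
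\end{definition}

\begin{definition}
Let $X$ be a manifold whose boundary is one torus, and let $\mu,\alpha$ be slopes with $N\mid\Delta(\mu,\alpha)$. The passage from $X(\mu)$ to $X(\alpha)$ is an \emph{$N$-move} with exterior $X$. It is performed \emph{along} the core of the filling solid torus of $X(\mu)$. The core of the filling solid torus of $X(\alpha)$ is its \emph{dual knot}.
\end{definition}

The divisibility condition says that $\alpha\equiv u\mu\pmod N$ for a unit $u$ of $\Z/N$, so it is an equivalence relation on slopes. Any knot can be isotoped off the solid tori of earlier surgeries. Hence $\DS_N(Y)$ is the least number of $N$-moves leading from $S^3$ to $Y$.

Let $\|M\|$ denote the total volume of the hyperbolic pieces of $M$. It is a fixed multiple of the simplicial volume and has the following properties~\cite{Gromov,Soma,Thurston}.

\begin{theorem}\label{thm:volume}
The quantity $\|\cdot\|$ is additive under connected sum and under gluing along incompressible tori, and it is subadditive under gluing along arbitrary tori. A map $(M,\partial M)\to(M',\partial M')$ of degree $D$ gives $\|M\|\geq|D|\,\|M'\|$. The set of values of $\|\cdot\|$ is well ordered.
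\end{theorem}

For a slope $s$ on a boundary torus of a hyperbolic manifold, put
\[
   x(s)=\pi^2/\widehat L(s)^2,
\]
where $\widehat L(s)$ is its length on the cusp cross-section rescaled to have area one. All constants implicit in the notation $O(\cdot)$ are absolute.

\begin{theorem}[\cite{HK,FPS}]\label{thm:filling}
There is $x_0>0$ such that the following statements hold for every hyperbolic manifold $H$.
\begin{enumerate}
\item Let $s_1,\dots,s_k$ be slopes on distinct boundary tori, not necessarily all of them, with $x=\sum x(s_i)\leq x_0$. Then $H(s_1,\dots,s_k)$ is hyperbolic, the cores are isotopic to a geodesic link of total length $O(x)$, and
\[
   \|H\|-\|H(s_1,\dots,s_k)\|=x+O(x^2).
\]
\item Let $s$ be a slope and $k$ a positive integer with $x=x(s)/k^2\leq x_0$. Then $H(s)$ underlies a hyperbolic orbifold with cone angle $2\pi/k$ along the core, and its volume is $\|H\|-x+O(x^2)$.
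\item If $\Sigma\subset H$ is a geodesic link of total length $l\leq x_0$, then its exterior is hyperbolic and its meridians $\mu_i$ satisfy $\sum x(\mu_i)=O(l)$.
\end{enumerate}
\end{theorem}

The existence and volume statements are~\cite[Theorems~1.2 and~5.12]{HK}. The upper and lower volume bounds given there are explicit analytic functions of $x$, each of the form $x+O(x^2)$. The length statements are~\cite[Corollary~6.13]{FPS}. We take $x_0$ so small that the error terms in (1) and (2) are at most $x/2$.

\begin{lemma}\label{lem:drop}
Every slope $s$ on a hyperbolic manifold $H$ satisfies
\[
   \|H\|-\|H(s)\|\geq\tfrac18\min\{x(s),x_0\}.
\]
\end{lemma}

\begin{proof}
For $x(s)\leq x_0$, use Theorem~\ref{thm:filling}(1). Otherwise choose the least $k$ with $x(s)/k^2\leq x_0$, so that $x(s)/k^2>x_0/4$. The orbifold of Theorem~\ref{thm:filling}(2) has volume at most $\|H\|-x_0/8$. It has a manifold cover of some finite degree $D$, and this cover maps to $H(s)$ with degree $D$. By Theorem~\ref{thm:volume}, $\|H(s)\|$ is at most the volume of the orbifold.
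\end{proof}

\section{Block decompositions}

A \emph{block} is a hyperbolic manifold, a solid torus, or the product of a pair of pants with $S^1$. We call the last a \emph{pants block}, and its circle factor the \emph{fiber}.

\begin{definition}
A \emph{decomposition} of a manifold is a splitting into blocks along disjoint separating tori. It is \emph{reduced} if all blocks are solid tori, or if every solid torus block is attached to a pants block with its meridian at distance at least $2$ from the fiber. A closed manifold is \emph{tame} if it is a connected sum of manifolds with reduced decompositions.
\end{definition}

A closed manifold made only of solid tori has Heegaard genus at most one. In any other reduced decomposition, each pants block together with its attached solid tori is Seifert fibered over a sphere with a total of three holes and cone points. Hence the tori between non-solid blocks are incompressible, the manifold is irreducible, and, if closed, it has genus at least two.

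Let $Q$ denote the orientable twisted $I$-bundle over the Klein bottle. Up to isotopy it has two Seifert fibrations. One is over the disk with two cone points of order $2$, and the other is over the M\"obius band. The first gives a reduced decomposition with one pants block.

\begin{lemma}\label{lem:existence}
Let $X$ be irreducible, with boundary one torus, and suppose that every closed orientable surface in $X$ separates. Then $X$ has a reduced decomposition.
\end{lemma}

\begin{proof}
We may assume that $X$ is not a solid torus. Its JSJ tori separate, and so does every two-sided simple closed curve in the base of a Seifert piece. Each base is therefore planar or a punctured projective plane. In the second case, cut off the copy of $Q$ lying over a M\"obius band. Now remove neighborhoods of the singular fibers and cut the planar bases into pairs of pants.
\end{proof}

Klein bottles force us to use one auxiliary operation. A \emph{flip} cuts a closed manifold along a separating torus and reglues by $-\id$. Manifolds related by a sequence of flips are \emph{flip equivalent}.

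\begin{lemma}\label{lem:flip}
Let $M$ be tame, with a chosen reduced decomposition of each summand. Every manifold flip equivalent to $M$ is obtained from $M$ by flips along boundary tori of hyperbolic blocks. In particular, it is tame and is built from the same blocks.
\end{lemma}

\begin{proof}
It suffices to consider one flip, along a torus $T$. If $T$ is compressible, one side of $T$ is the connected sum of a solid torus and a closed manifold. The map $-\id$ extends over this side, so the flip does not change $M$.

Otherwise, splitting off closed summands from the two sides, we may regard $T$ as lying in an irreducible summand of $M$. Isotope $T$ off the hyperbolic blocks. Then $T$, together with some boundary tori of hyperbolic blocks, bounds a graph manifold $G$. Pants blocks and solid tori have self-homeomorphisms that equal $-\id$ on every boundary torus. Since $-\id$ commutes with all gluing maps, $G$ has one too. It converts the flip along $T$ into flips along the other components of $\partial G$.
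\end{proof}

\begin{lemma}\label{lem:compare}
Let $\D$ and $\D'$ be reduced decompositions of a closed manifold $M$ of genus at least two.
\begin{enumerate}
\item They have the same hyperbolic blocks up to isotopy, and the same number of pants blocks.
\item Let $W'$ be a solid torus block of $\D'$. After flips along tori disjoint from $W'$, there is a homeomorphism to $M$ that takes $W'$ to a solid torus block of $\D$ and matches the fiber slopes of the adjacent pants blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach the solid tori of $\D$ to their pants blocks, and merge adjacent pieces whenever their fibers agree. This gives Seifert manifolds with planar bases. Then merge further whenever the second fibration of a piece homeomorphic to $Q$ makes the fibers agree. The result is the JSJ decomposition, whose hyperbolic pieces are the hyperbolic blocks. Each Seifert piece $S$ acquires a fibration over a sphere with $j$ crosscaps and a total of $k$ holes and cone points. The decomposition $\D$ cuts $S$ into $j$ copies of $Q$ and a part with planar base, and it uses $k+2j-2$ pants blocks there.

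We recall the uniqueness theorem for Seifert fibrations~\cite{Hatcher,JN}. If $\partial S\neq\emptyset$, the fibration is unique up to isotopy, provided that for $S=Q$ we take the one over the disk. If $S=M$, it is unique up to homeomorphism, with two exceptions. These are the prism manifolds and the flat manifold that fibers over both $S^2(2,2,2,2)$ and the Klein bottle. In both exceptional cases, every reduced decomposition is vertical for a fibration over $S^2$, and that fibration is unique up to homeomorphism. We may therefore assume that $\D$ and $\D'$ give the same fibration on each $S$. This proves (1). It also proves (2) when $W'$ is a neighborhood of a singular fiber of some $S$.

In the remaining case, $W'$ lies in one of the $j$ copies of $Q$ in some $S$. Removing neighborhoods of the singular fibers from $S$ leaves a circle bundle $S_0\to F$. Each of $\D$ and $\D'$ determines $j$ disjoint M\"obius bands in $F$ with planar complement. Some homeomorphism of $F$ preserves every boundary component and takes the second family to the first. Lift it to an orientation-preserving bundle automorphism of $S_0$.

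On each boundary torus, the lift is $\pm\id$ composed with a power of the Dehn twist along the fiber. The exponents sum to zero, because the relative Euler number is preserved. Twisting along vertical annuli in the planar part therefore makes all of them zero. Flip $M$ along the boundary tori on which the sign is negative. The lift then extends by the identity to a homeomorphism onto $M$. It takes the copy of $Q$ containing $W'$ to a copy of $Q$ from $\D$. After an isotopy it respects their fibrations over the disk, as required.
\end{proof}

For tame $M$, let $g(M)$ be the total number of pants blocks in reduced decompositions of its prime summands. The \emph{complexity}
\[
   \kappa(M)=\bigl(\|M\|,\,g(M)\bigr)
\]
is ordered lexicographically. It is well defined by Lemma~\ref{lem:compare}, and its values form a well-ordered set.

\begin{lemma}\label{lem:simplify}
Suppose that a closed manifold $M$ has a decomposition with $k$ pants blocks and with hyperbolic blocks of total volume $v$. Suppose also that some solid torus is attached to a pants block with meridian at distance at most $1$ from the fiber. Then either $\|M\|<v$, or $M$ is tame with $\|M\|=v$ and $g(M)<k$.
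\end{lemma}

\begin{proof}
At distance $1$, the union of the two blocks is $T^2\times I$ and can be deleted. At distance $0$, it is the connected sum of two solid tori, so $M$ is a connected sum of two decomposed manifolds. In both cases one pants block disappears. Repeat as long as possible. If a solid torus ever becomes attached to a hyperbolic block, then $\|M\|<v$ by Lemma~\ref{lem:drop} and subadditivity. Otherwise the process ends with reduced decompositions.
\end{proof}

\section{Standard and collapsing moves}

Fix a large integer $N$ and a prime $\ell$ dividing it. From now on, a \emph{move} is an $N$-move. For a move with exterior $X$, the groups $H^1(X(\mu);\F_\ell)$ and $H^1(X(\alpha);\F_\ell)$ are the same subspace of $H^1(X;\F_\ell)$. We call the move \emph{admissible} if this subspace restricts injectively to $H^1(\partial X;\F_\ell)$. The condition is automatic for $\F_\ell$-homology spheres, and it is unaffected by flips along tori in $X$.

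Every closed orientable surface in the exterior of an admissible move separates. Indeed, the class dual to a nonseparating surface would be nonzero modulo $\ell$, would vanish on $\partial X$, and would extend over the fillings. Write
\[
   X=X^\circ\cs R,
\]
where $X^\circ$ is irreducible and $R$ is closed. By Lemma~\ref{lem:existence}, $X^\circ$ has a reduced decomposition. Let $B$ be the block containing $\partial X$. When $B$ is a pants block, let $f$ be its fiber slope. Set
\[
   \eps_1=20/N.
\]

\begin{definition}\label{def:moves}
An admissible move from $X(\mu)$ to $X(\alpha)$ is \emph{$\eps$-standard} if, for some reduced decomposition of $X^\circ$, one of the following holds:
\begin{enumerate}
\item[(S1)] $X^\circ$ is a solid torus;
\item[(S2)] $B$ is a pants block and $\Delta(\alpha,f)\geq2$;
\item[(S3)] $B$ is a pants block with no solid torus attached, and $\Delta(\mu,f)=\Delta(\alpha,f)=1$;
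\item[(S4)] $B$ is hyperbolic and $\|B\|-\|B(\alpha)\|\leq\eps$.
\end{enumerate}
It is \emph{collapsing} if one of the following holds:
\begin{enumerate}
\item[(C1)] $B$ is a pants block, $\Delta(\mu,f)\geq2$, and $\Delta(\alpha,f)\leq1$;
\item[(C2)] $B$ is hyperbolic and $\|B\|-\|B(\mu)\|\leq\eps_1<\|B\|-\|B(\alpha)\|$.
\end{enumerate}
\end{definition}

We only use values of $\eps$ below a small absolute constant. After a standard move, $X^\circ(\alpha)$ has a reduced decomposition, so it is prime or $S^3$. This decomposition displays the dual knot as follows.
\begin{itemize}
\item In cases (S1) and (S2), it is the core of a solid torus block.
\item In case (S3), $B(\alpha)\cong T^2\times I$. The dual knot lies on a torus between two non-solid blocks, and the move only changes the gluing along this torus.
\item In case (S4), it is a geodesic of length $O(\eps)$ in the hyperbolic block $B(\alpha)$, by Lemma~\ref{lem:drop} and Theorem~\ref{thm:filling}(1).
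\end{itemize}
Likewise, before a collapsing move, $X^\circ(\mu)$ has a reduced decomposition and has genus at least two. The move is performed along the core of a solid torus block, or along a geodesic of length $O(\eps_1)$ in a hyperbolic block.

\begin{lemma}\label{lem:dichotomy}
If $M'\not\cong M$ is obtained from $M$ by an admissible move, then it is obtained by one that is $\eps_1$-standard or collapsing.
\end{lemma}

\begin{proof}
Choose the move and the decomposition of $X^\circ$ with as few blocks as possible. Since $\mu\neq\alpha$, we have $\Delta(\mu,\alpha)\geq N$. If $B$ is a solid torus, we are in case (S1).

Suppose that $B$ is hyperbolic. Since $\widehat L(\mu)\widehat L(\alpha)\geq\Delta(\mu,\alpha)$, one of $x(\mu)$ and $x(\alpha)$ is at most $\pi^2/N$. By Theorem~\ref{thm:filling}(1), the corresponding filling lowers the volume by at most $\eps_1$. Hence (S4) or (C2) holds.

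Suppose that $B$ is a pants block, and put $a=\Delta(\mu,f)$ and $b=\Delta(\alpha,f)$. If one of these numbers is zero, the other is a positive multiple of $N$. Thus (S2) or (C1) holds unless $a=b=1$.

It remains to exclude the case in which $a=b=1$ and a solid torus $W$ is attached to $B$. Then $B(\mu)\cup W$ and $B(\alpha)\cup W$ are solid tori. Their meridians differ by a Dehn twist along the fiber raised to the power $\pm\Delta(\mu,\alpha)$, so their distance is divisible by $N$. Hence $M$ and $M'$ are related by a move whose exterior is $X$ with $B\cup W$ removed. A class that vanishes on the boundary of a solid torus vanishes on the solid torus, so this move is admissible. It has fewer blocks, contrary to our choice.
\end{proof}

\section{Shortest sequences of moves}

We now show that collapsing moves are never needed in a short sequence.

\begin{theorem}\label{thm:normal}
There is an absolute constant $c\in(0,1)$ with the following property. Let $M_0$ have Heegaard genus at most one, and let $Y$ be obtained from $M_0$ by at most $cN$ admissible $N$-moves. Then some shortest sequence of admissible moves from $M_0$ to $Y$ consists of $2\eps_1$-standard moves.
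\end{theorem}

\begin{proof}
Define $\eps_{k+1}=\eps_k+C\eps_k^2$, where $C$ is the absolute constant in~\eqref{eq:transfer} below. If $c$ is small enough and $1\leq m\leq cN$, then $N$ is large and
\[
   \eps_m\leq\eps_1+4Cm\eps_1^2\leq2\eps_1.
\]
Thus all the estimates above are available.

Let $d(M)$ be the least number of moves in a sequence of admissible moves and flips from $M_0$ to $M$. By Lemma~\ref{lem:flip}, $d(M)=0$ only for $M\cong M_0$. We prove the following statement by induction on $m$.

\smallskip
\emph{If $1\leq d(Y)=m\leq cN$, then $Y$ is the result of an $\eps_m$-standard move on a manifold with $d=m-1$. In particular, $Y$ is tame.}
\smallskip

\noindent
Iterating this statement gives a sequence of $d(Y)$ standard moves without flips, which proves the theorem. Tameness follows from the first sentence, since $Y=X^\circ(\alpha)\cs R$ and $R$ is a summand of the preceding manifold.

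\medskip\noindent
\emph{Step 1. Flips may be ignored.}
Suppose that the statement holds for a manifold $Y'=X(\alpha)$ flip equivalent to $Y$. By Lemma~\ref{lem:flip}, $Y$ is obtained from $Y'$ by flips along boundary tori of hyperbolic blocks. These tori may be taken to lie in $X$. Flipping $X$ along them gives a standard move of the same type, with result $Y$. So it suffices to prove the statement for any manifold flip equivalent to $Y$.

\medskip\noindent
\emph{Step 2. A minimal predecessor.}
Call $M$ a \emph{predecessor} if $d(M)=m-1$ and some admissible move takes $M$ to a manifold $Y'$ flip equivalent to $Y$. Predecessors are tame by induction. Choose one with $\kappa(M)$ minimal. By Lemma~\ref{lem:dichotomy}, we may assume that the move $M\to Y'$ is collapsing. It is performed along a knot $K$ in a prime summand $M^\circ$ of genus at least two, and it replaces the meridian $\mu_K$ by a slope $\alpha_K$. In particular $M\not\cong M_0$, so $m\geq2$.

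Put $\eps=\eps_{m-1}$. By induction there is an $\eps$-standard move $M^-\to M$ with $d(M^-)=m-2$. Let $J\subset M$ be its dual knot. The meridian of $J$ is $\alpha_J$ in $M$, and the slope giving $M^-$ is $\mu_J$. Whenever $J$ and $K$ are disjoint, the four fillings of the exterior of $J\cup K$ form a square of moves
\begin{equation}\label{eq:square}
\begin{CD}
M^- @>{J}>> M\\
@V{K}VV @VV{K}V\\
M' @>{J}>> Y'.
\end{CD}
\end{equation}
All four manifolds have the same $H^1(\,\cdot\,;\F_\ell)$, viewed in the cohomology of this exterior. So all four moves are admissible, and $M'$ is again a predecessor. By minimality,
\begin{equation}\label{eq:minimal}
   \kappa(M')\geq\kappa(M).
\end{equation}
We shall either contradict~\eqref{eq:minimal} or show that the bottom move is $\eps_m$-standard.

\medskip\noindent
\emph{Step 3. Positioning the two knots.}
Let $X_J$ be the exterior of $J$. If $X_J^\circ(\alpha_J)\not\cong M^\circ$, uniqueness of prime decomposition lets us place $J$ and $K$ in different summands. The bottom move in~\eqref{eq:square} is then standard of the same type as the top one, and we are done.

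Otherwise we identify $X_J^\circ(\alpha_J)$ with $M^\circ$. The top move is not of type (S1). Let $\D$ be the reduced decomposition of $M^\circ$ that displays $J$. We may assume that $\D$ also displays $K$. For type (C2), this follows from Lemma~\ref{lem:compare}(1). For type (C1), it follows from Lemma~\ref{lem:compare}(2), at the cost of changing $Y'$ by flips.

If $J$ and $K$ are the same geodesic, or cores of the same solid torus block, then the two moves combine into one admissible move. This would give $d(Y)\leq m-1$. Hence $J$ and $K$ are distinct. Since distinct short geodesics are disjoint, we have the square~\eqref{eq:square}, with both knots displayed by $\D$.

\medskip\noindent
\emph{Step 4. The top move is not of type \textup{(S2)} or \textup{(S3)}.}
In these cases, undoing the top move changes only a gluing map of $\D$. If $M\to Y'$ has type (C2), then $M'$ is built from the same blocks as $M$, except that one hyperbolic block is replaced by a manifold of smaller volume. So $\|M'\|<\|M\|$. If it has type (C1), the two surgeries turn $\D$ into a decomposition with the same blocks to which Lemma~\ref{lem:simplify} applies. In both cases $\kappa(M')<\kappa(M)$, contrary to~\eqref{eq:minimal}.

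\medskip\noindent
\emph{Step 5. The top move has type \textup{(S4)}.}
Now $J$ is a geodesic of length $O(\eps)$ in a hyperbolic block $G$. We define a hyperbolic manifold $H$, a slope $s$ on $\partial H$, and a number $y$.

If $K\subset G$, then $K$ is also a geodesic of length $O(\eps)$. Let $H$ be the exterior of $J\cup K$ in $G$, and put $s=\alpha_K$ and $y=x(\mu_K)$.

If $K\not\subset G$, let $H$ be the exterior of $J$ in $G$. The knot $K$ lies in a component $E$ of the complement of $G$ in $M^\circ$, and $\partial E$ is one torus. The collapsing move turns $E$ into a manifold $E'$ with $\|E'\|\leq\|E\|$. If $\partial E'$ is incompressible, then $H$ is a hyperbolic piece of the exterior of the bottom move. That move is then $\eps$-standard, and we are done. Otherwise $E'$ is the connected sum of a solid torus and a closed manifold. Let $s$ be the meridian of this solid torus, and put $y=0$.

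In both cases let $x=x(\alpha_J)$, measured in $H$. Theorem~\ref{thm:filling}(3) gives $x+y=O(\eps)$. By Theorem~\ref{thm:filling}(1), $\|H\|-\|G\|=O(\eps)$. Moreover, the volume lost in filling $G\setminus J$ to obtain $G$ is $(x+y)-y+O(\eps^2)$. Condition (S4) therefore gives
\[
   x\leq\eps+O(\eps^2).
\]

The manifold $M'$ contains $H(s,\mu_J)$ in place of $G$, and its remaining volume is at most that of $M$ outside $G$. Hence~\eqref{eq:minimal} implies
\[
   \|H(s)\|\geq\|H(s,\mu_J)\|\geq\|G\|=\|H\|-O(\eps).
\]
By Lemma~\ref{lem:drop}, $x(s)=O(\eps)$. So $H(s)$ is hyperbolic. Its boundary tori, other than the one coming from $J$, are attached to unchanged irreducible manifolds with incompressible boundary. It is thus the hyperbolic block containing the boundary in the exterior of the bottom move. Applying Theorem~\ref{thm:filling}(1) twice to $H$, we obtain
\begin{equation}\label{eq:transfer}
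\begin{aligned}
   \|H(s)\|-\|H(s,\alpha_J)\|
   &=\bigl(x+x(s)\bigr)-x(s)+O(\eps^2)\\
   &\leq\eps+C\eps^2=\eps_m.
\end{aligned}
\end{equation}
The bottom move is $\eps_m$-standard, and the induction is complete.
\end{proof}

\section{Periodic surgery descriptions}

In this section $N=\ell=p$ is an odd prime, and $M_0$ is a manifold of genus one with $H^1(M_0;\F_p)\cong\F_p$. Let $\chi$ be a generator. It determines a generator, also called $\chi$, for every manifold obtained from $M_0$ by moves. A move is admissible exactly when $\chi$ is nonzero on the boundary of its exterior.

A \emph{$\chi$-exterior} is an irreducible submanifold $E$ whose boundary is a single torus, incompressible in $E$, on which $\chi$ is nonzero. Prime summands of a branched cover will give $\chi$-exteriors in the quotient. The next proposition counts them.

\begin{proposition}\label{prop:count}
Let $M$ be obtained from $M_0$ by $m\leq cp$ admissible moves. Then $M$ is prime and contains at most $m+1$ disjoint $\chi$-exteriors.
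\end{proposition}

\begin{proof}
By Theorem~\ref{thm:normal}, we may assume that all moves are standard. We use induction on $m$. For $m\geq1$, let the last move go from $X^\circ(\mu)\cs R$ to $M=X^\circ(\alpha)\cs R$. The first manifold is prime, and $\chi$ is nonzero on $X^\circ(\mu)$. Hence $R=S^3$, and $M$ is prime.

Let $E_1,\dots,E_k$ be disjoint $\chi$-exteriors, with $k\geq2$. If $\partial E_i$ compressed in the complement of their union, then $M$ would be a connected sum with $\chi$ nonzero on both summands. This is impossible because $H^1(M;\F_p)$ is one-dimensional. So the tori $\partial E_i$ are incompressible in $M$, and $m\geq1$. This settles the cases $m=0$ and $k=2$.

Suppose that $k\geq3$, and let $J$ be the dual knot of the last move. It suffices to find $k-1$ disjoint $\chi$-exteriors missing $J$, since these also lie in the preceding manifold. The group $\pi_1(M)$ contains a nonabelian free group. We may therefore isotope the $E_i$ so that each $\partial E_i$ is either a JSJ torus or a vertical torus in the interior of a Seifert piece. The knot $J$ lies in a JSJ piece $S$; if it lies on a JSJ torus, push it slightly to one side. If at most one $E_i$ meets the interior of $S$, discard it. We may thus assume that $S$ is Seifert fibered and contains $\partial E_1$ and $\partial E_2$ as vertical tori.

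We claim that $\chi$ is nonzero on the fiber $f$ of $S$. Join $\partial E_1$ to $\partial E_2$ by a vertical annulus whose interior misses all the $E_i$. A neighborhood of the union of $E_1$, $E_2$, and this annulus has the form $E_1\cup P\cup E_2$, with $P$ a pants block. Choose a basis $f,e_1,e_2$ of $H_1(P)$ with $e_i$ on $\partial E_i$ and $e_1+e_2$ on the third boundary torus. If $\chi(f)=0$, then $\chi(e_1)$ and $\chi(e_2)$ are nonzero. The class equal to $\chi$ on $E_1$ and to $-\chi(e_1)\chi(e_2)^{-1}\chi$ on $E_2$ then extends over $P$ and vanishes on the third torus. Extending it by zero gives a nonzero class on $M$ that vanishes on $E_3$. It is not a multiple of $\chi$, a contradiction.

Since $p$ is odd and $\chi(f)\neq0$, the base of $S$ is orientable. It is planar because $H^1(M;\F_p)$ is one-dimensional. By the description of reduced decompositions in Lemma~\ref{lem:compare}, $J$ is a singular fiber of $S$ or lies on a vertical torus.

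Consider the $E_i$ that meet the interior of $S$. If one of them contains a component of $\partial S$, replace it by the part of $M$ cut off by that torus. This is a smaller $\chi$-exterior, and it misses $J$. Each of the others, say $r$ in number, fibers over a disk with at least two cone points. So $S$ has at least $2r$ singular fibers. We can group them into $r-1$ pairs that avoid $J$, if $J$ is a singular fiber, or that are not separated by the vertical torus containing $J$. Choose disjoint disks in the base around these pairs, missing the image of $J$. Their preimages are $\chi$-exteriors. Together with the remaining $E_i$, they form the required family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ as in Theorem~\ref{thm:normal}, and assume that $c<1/5$. Let $L$ be a periodic surgery description of $(Y,\phi)$ with $m\leq cp$ components. We must show that $n\leq m$. We may assume that $n$ is the number of prime summands of $Y$ and that $n\geq2$. Then $m\geq1$, so $p>5$.

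Write $\Gamma=\Z/p$, and let $A$ be the rotation axis. Since $m<p$, every component of $L$ is invariant. The group $\Gamma$ acts freely on the exterior of $L\cup A$. Let $\chi$ be the class, with coefficients in $\F_p$, that classifies this covering. It is nonzero on every boundary torus of the quotient.

Both $S^3$ and $Y$ are equivariant fillings of this exterior. On each filling solid torus, $\Gamma$ either acts freely or fixes the core. In the first case, call the filling \emph{free}. Its quotient is a filling along a slope killed by $\chi$, and any two such slopes on the same torus have distance divisible by $p$. In $S^3$, every filling is free except the one at $A$. By Smith theory, at most one filling in $Y$ is not free. If there is one, let $E$ be the quotient of its complement in $Y$. Let $V$ be the quotient of the exterior of $A$ in $S^3$, a solid torus. We construct a closed manifold $M$ in each of three cases.

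\begin{enumerate}
\item \emph{The filling of $Y$ at $A$ is not free.} Then $E$ is obtained from $V$ by at most $m$ surgeries with denominators divisible by $p$. Let $U$ be the exterior of the right-handed trefoil, and choose $j$ with $p\mid6j+1$. Filling $U$ with slope $(6j+1)/j$ gives a lens space~\cite{Moser}, which we write as $M_0=V\cup U$. The core of $V$ generates $H_1(M_0)$, so $\chi$ extends over $M_0$. The manifold $M=E\cup U$ is obtained from $M_0$ by at most $m$ admissible moves, and $U$ is a $\chi$-exterior.

\item \emph{The filling of $Y$ at $A$ is free, but another filling is not.} Then $A$ is a component of $L$. The quotient of the surgery on $A$ is a filling $M_0$ of $V$ over which $\chi$ extends. Perform the quotient surgeries on the other $m-2$ components whose fillings are free. The result $M$ is a filling of $E$, obtained from $M_0$ by $m-2$ admissible moves.

\item \emph{All fillings of $Y$ are free.} With $M_0$ as in (2), the manifold $M=Y/\Gamma$ is obtained from $M_0$ by $m-1$ admissible moves.
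\end{enumerate}

By Proposition~\ref{prop:count}, $M$ is prime. In case (3) it is irreducible, since its first homology is finite. In cases (1) and (2), $E$ is irreducible. Otherwise a nontrivial closed summand of $E$ would be a summand of $M$, with $\chi$ nonzero on the complementary summand.

By the equivariant sphere theorem~\cite{MSY}, there is a $\Gamma$-invariant family of disjoint essential spheres that cuts $Y$ into punctured irreducible manifolds. It is nonempty because $n\geq2$. A sphere of the family that missed the fixed set would be moved off itself, since $\Gamma$ cannot act freely on $S^2$. It would then embed in the irreducible manifold $E$, or in $M$ in case (3), and would bound a ball. Thus case (3) does not occur, and every sphere is invariant and meets the fixed circle in two points.

The spheres descend to annuli that cut $E$ into pieces. Each prime summand $Y_i$ of $Y$ inherits an action with a fixed circle. The corresponding piece $E_i$ is the quotient of the exterior of that circle. It is irreducible, and $\chi$ is nonzero on its boundary. If it were a solid torus, the homology sphere $Y_i$ would have genus at most one and would be $S^3$. Hence, after pushing them into the interior of $E$, the pieces $E_1,\dots,E_n$ are disjoint $\chi$-exteriors in $M$.

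In case (1), $U$ is one more such exterior, so Proposition~\ref{prop:count} gives $n+1\leq m+1$. In case (2), it gives $n\leq(m-2)+1$. This proves the lower bound.

For sharpness, choose $n$ nontrivial knots of period $p$ and place them in disjoint invariant balls along one axis, as in~\cite[Section~5]{GY}. Give each the framing $+1$. The result is an $n$-component periodic description of a connected sum of $n$ homology spheres, each nontrivial by~\cite{GL}.
\end{proof}

\begin{remark}
The proof did not use integrality of the coefficients. A description of $(Y,\phi)$ also describes the powers of $\phi$, so the bound holds whenever $p$ divides the order of $\phi$. The restriction to $O(p)$ components is natural for this method. A link with $p$ components can be a free orbit, and then the surgery in the quotient is arbitrary.
\end{remark}

\section{Additivity}

We finally apply Theorem~\ref{thm:normal} with $M_0=S^3$. All manifolds obtained from $S^3$ by $N$-moves are $\F_\ell$-homology spheres, so every move is admissible.

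\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Split unions of links show that $\DS_N$ is subadditive. We prove the reverse inequality by induction on
\[
   m=\DS_N(Y_1\cs Y_2)\leq cN.
\]
The case $m=0$ is clear. For $m\geq1$, Theorem~\ref{thm:normal} gives a shortest sequence whose last move is standard, say from $X^\circ(\mu)\cs R$ to
\[
   X^\circ(\alpha)\cs R\cong Y_1\cs Y_2.
\]
The manifold $X^\circ(\alpha)$ is prime or $S^3$. After exchanging $Y_1$ and $Y_2$ if necessary, we may write $Y_1\cong X^\circ(\alpha)\cs R_1$ and $R\cong R_1\cs Y_2$. The induction hypothesis, applied to the preceding manifold, gives
\[
   \DS_N\bigl(X^\circ(\mu)\cs R_1\bigr)+\DS_N(Y_2)\leq m-1.
\]
One move takes $X^\circ(\mu)\cs R_1$ to $Y_1$. Hence $\DS_N(Y_1)+\DS_N(Y_2)\leq m$.

The last assertion of the theorem follows because $\DS_N\geq1$ on every manifold other than $S^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
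A twist of order $k$ changes the double branched cover by a surgery at distance $2k$~\cite{Montesinos}. The double branched cover of a nontrivial knot is not $S^3$~\cite{Waldhausen}. So the cover of a sum of $n$ nontrivial knots has at least $n$ prime summands. Apply Theorem~\ref{thm:additive} with $N=2k$.
\end{proof}

\begin{remark}
Weakening divisibility to largeness of the denominators would be as hard as Question~(A), up to a factor of two. Any surgery from a slope $\mu$ to a slope $\alpha$ can be performed in two steps, through a slope far from both. Every $m$-component description can therefore be replaced by a $2m$-component description with arbitrarily large denominators.
\end{remark}

\end{document}
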